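# A short proof of the Agrawal–Sotirov factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal and Sotirov proved that if a Schur composite of parabolic Kazhdan–Lusztig basis elements is again a Kazhdan–Lusztig basis element, then the underlying factorization has a tight, admissible, absolutely bidescent contraction. Their proof uses Soergel's conjecture and singular Soergel bimodules. We give a short elementary proof for all Coxeter groups. An example in type $D_4$ shows that "Schur composite" cannot be weakened to "scalar multiple of the product".

## 1. Introduction

Skandera [Sk] asked which Kazhdan–Lusztig (KL) basis elements are, up to a scalar, products of the KL elements of longest elements of parabolic subgroups. In type $A$, Billey and Warrington [BW] gave such factorizations for 321-hexagon-avoiding permutations, building on Deodhar [D], and Skandera gave them for smooth permutations. Parisi, Skandera, Spahiu and Wang [PSSW] recently described permutations that have none.

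The main theorem of Agrawal and Sotirov [AS, §8] treats all Coxeter groups, when the scalar arises from composition in Williamson's Schur algebroid [W]. Their proof is the only one I know. It has two hard steps.

1. They show that if a composite is a KL element, then so are its two halves. This uses the Elias–Williamson proof of Soergel's conjecture [EW] and the theory of singular Soergel bimodules [W].
2. They show that tight factorizations contract to descent factorizations. This uses a degree analysis of Schur composition and an inequality for coset representatives, which rests on several lemmas about reflections.

**What is new.** Lemma 1 replaces the first step by adding up the coefficients in the standard basis and letting $q\to\infty$. Lemma 2 replaces the second by setting $q=1$ and acting on a simple root. Lemma 2 needs no tightness hypothesis, so it gives a normal form for every Schur composite (Lemma 3), from which the theorem follows at once.

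The definitions, the bookkeeping at the start of §4, Lemma 3(a) and Lemma 4 come from [AS]. We prove all of these statements here and assume no result of [AS]. We use only textbook facts on Coxeter groups [BB] and the basic properties of the KL basis [KL], recalled where needed. In particular, we do not use positivity of KL polynomials.

Section 7, which is not part of the proof, answers a question from the introduction of [AS].

## 2. Definitions and statement

### The Hecke algebra

Let $(W,S)$ be a Coxeter system, with descent sets $D_R(w)$ and $D_L(w)$. For $I\subseteq S$ write $x=x^Ix_I$, where $x_I\in W_I$ and $x^I\in W^I$ is the shortest element of $xW_I$.

Put $v=q^{1/2}$ and $\Lambda=\mathbb Z[v,v^{-1}]$. The Hecke algebra $\mathcal H$ has the $\Lambda$-basis $H_x=v^{-\ell(x)}T_x$, and
$$H_xH_s=\begin{cases}H_{xs}&\text{if }xs>x,\\ H_{xs}+(v-v^{-1})H_x&\text{if }xs<x.\end{cases}\tag{1}$$
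Coefficients and supports refer to this basis. The anti-automorphism $H_x\mapsto H_{x^{-1}}$ exchanges left and right, so we prove only one of each pair of mirror-image statements.

An element is *self-dual* if it is fixed by the bar involution. We have $\bar v=v^{-1}$ and $\overline{H_x}\in H_x+\sum_{y<x}\Lambda H_y$. So the coefficient of a self-dual element at a longest element of its support is self-dual. Hence:

**(Z)** *A self-dual element whose coefficients all tend to $0$ as $v\to\infty$ is zero.*

The *KL element* $b_w=C'_w$ is the unique self-dual element of $H_w+\sum_{x<w}v^{-1}\mathbb Z[v^{-1}]H_x$. Put
$$R(h)=\{s\in S: hH_s=vh\},\qquad L(h)=\{s\in S: H_sh=vh\}.$$
By (1), $s\in R(\sum p_xH_x)$ if and only if $p_{xs}=vp_x$ whenever $xs>x$. It is standard that $R(b_w)=D_R(w)$ [KL, §2.3].

Call $I$ *finitary* if $W_I$ is finite, with longest element $w_I$. Then
$$b_I:=b_{w_I}=\sum_{y\in W_I}v^{\ell(y)-\ell(w_I)}H_y,\qquad [I]:=\sum_{y\in W_I}v^{2\ell(y)-\ell(w_I)}.$$
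The scalar $[I]$ is self-dual, and $[K]$ divides $[I]$ for $K\subseteq I$. If $I\subseteq L(h)$, then $b_Ih=[I]h$. For finitary $K\subseteq R(h)\cap L(h')$, the *Schur composition* is
$$h*_Kh'=hh'/[K].$$
(In [AS] this is written $h'\circ_Kh$.)

### Factorizations

A *factorization* is a sequence $\mathbf J=(J_1,\dots,J_r)$ of finitary sets. It is a factorization *of* the element $w(\mathbf J)$ defined by $w(\,)=e$ and $w(\mathbf J)=w(\mathbf J_{<r})^{J_r}w_{J_r}$. A *Schur composite of* $\mathbf J$ is any element obtained from $b_{J_1},\dots,b_{J_r}$, in this order, by Schur compositions with any bracketing.

*Components* and *adjacency* refer to the Coxeter graph. Let $I^\perp$ be the set of generators that are neither in $I$ nor adjacent to $I$. Call $I$ and $I'$ *distant* if $I'\subseteq I^\perp$. Put
$$R(\mathbf J)=\bigcup_i\,(J_i\cap J_{i+1}^\perp\cap\dots\cap J_r^\perp),$$
and let $L(\mathbf J)$ be its mirror image. For $i<k$, the *overlap* is
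$$J_{ik}=J_i\cap J_{i+1}^\perp\cap\dots\cap J_{k-1}^\perp\cap J_k.$$

* A *deletion* removes from some $J_k$ a component contained in $R(\mathbf J_{<k})$ or in $L(\mathbf J_{>k})$. A *contraction* is the result of zero or more deletions. A factorization is *minimal* if it admits no deletion.
* *Equivalence* of factorizations is generated by replacing two consecutive distant terms by their union. A *factor* of $\mathbf J$ is a consecutive subsequence of an equivalent factorization. A property holds *absolutely* if every factor has it.
* $\mathbf J$ is *bidescent* if, for every $k$, each component of $J_k$ is a component of both $D_R(w(\mathbf J_{\le k}))$ and $D_L(w(\mathbf J_{\ge k}))$.

### Defect polynomials

A *mask* is a sequence $\sigma\in W_{J_1}\times\dots\times W_{J_r}$. Write $x_k=\sigma_1\cdots\sigma_k$. A *move* replaces $(\sigma_i,\sigma_k)$ by $(\sigma_is,s\sigma_k)$ for some $s\in J_{ik}$. Moves divide the masks into classes.

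Let $N(x)$ be the set of reflections $t$ with $xt<x$, and let $O_k=\bigcup_{i<k}J_{ik}$. Define
$$d(\sigma)=\sum_k\bigl|N(x_{k-1})\cap(W_{J_k}\setminus W_{O_k})\bigr|,\qquad P_x^{\mathbf J}=\sum_{[\sigma]:\ x_r=x}q^{d(\sigma)}.$$
The last sum is over classes; §5 checks that it is well defined. With $w=w(\mathbf J)$, the factorization is *admissible* if $P^{\mathbf J}_w=1$. It is *tight* if
$$2\deg P^{\mathbf J}_x<\deg P^{\mathbf J}_w+\ell(w)-\ell(x)\quad\text{for all }x<w.$$

**Theorem** (Agrawal–Sotirov). *Suppose a Schur composite of $\mathbf J$ equals $b_w$. Then $w=w(\mathbf J)$, and $\mathbf J$ has a contraction that is absolutely tight, absolutely admissible and absolutely bidescent.*

*Conversely, if $\mathbf J$ has a tight contraction $\mathbf M$, then $b_{w(\mathbf J)}$ is a Schur composite of $\mathbf M$, and $b_{J_1}\cdots b_{J_r}\in\Lambda b_{w(\mathbf J)}$.*

In particular, $b_w$ lies in the closure of the $b_I$ under Schur composition if and only if $w$ has a tight factorization.

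## 3. Letting $v\to\infty$

Call $h=\sum p_xH_x$ *nonnegative* if $p_x(v)\ge0$ for all $x$ and all real $v\ge1$. Call it *good* if it is nonzero, nonnegative and self-dual. Each $b_I$ is good.

**Lemma 1.** *If $h$ and $h'$ are good, then any Schur composition $h*_Kh'$ is a good element of $\mathcal H$. If it is a KL element, then so are $h$ and $h'$.*

*Proof.* For nonnegative $h=\sum p_xH_x$ put
$$\|h\|=\sum_xp_x(v),\qquad \nu(h)=\lim_{v\to\infty}\|h\|.$$
Each $p_x$ tends to a limit in $\{0,1,2,\dots,\infty\}$. If $h$ is good, then $\nu(h)\ge1$ by (Z). If moreover $\nu(h)=1$, then one coefficient $p_w$ tends to $1$ and the others tend to $0$, so $h=b_w$ by (Z). Thus a good element is a KL element exactly when $\nu=1$.

By (1), right multiplication by $H_s$ preserves nonnegativity and does not decrease $\|\cdot\|$ for $v\ge1$. The same then holds for every $H_y$. By linearity, if $g$ and $h'$ are nonnegative, then so is $gh'$, and $\|gh'\|\ge\|g\|\,\|h'\|$.

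Since $K\subseteq R(h)$, we have $h=gb_K$, where $g=\sum_{x\in W^K}p_{xw_K}H_x$ is nonnegative. Here $\|h\|=\|g\|\,\|b_K\|$, so $\nu(g)=\nu(h)$. Since $K\subseteq L(h')$, we get $h*_Kh'=gh'$. This is a nonnegative element of $\mathcal H$, and
$$\nu(h*_Kh')\ge\nu(h)\,\nu(h')\ge1.$$
It is self-dual because $h$, $h'$ and $[K]$ are. If it is a KL element, the inequality forces $\nu(h)=\nu(h')=1$. ∎

## 4. Setting $v=1$

Define, at first over $\mathbb Q(v)$,
$$h_{\mathbf J}=b_{J_1}\cdots b_{J_r}\Big/\prod_{i<k}[J_{ik}].$$
Since $H_s$ commutes with $b_I$ for $s\in I^\perp$, we have $R(\mathbf J)\subseteq R(h_{\mathbf J})$.

Cut $\mathbf J=\mathbf A\mathbf B$ after position $a$. By definition,
$$R(\mathbf A\mathbf B)=R(\mathbf B)\cup\Bigl(R(\mathbf A)\cap\bigcap_jB_j^\perp\Bigr).\tag{2}$$
Also by definition, $R(\mathbf A)\cap L(\mathbf B)$ is the union of the overlaps $J_{ik}$ with $i\le a<k$. These overlaps are pairwise distant: given two such index pairs, an index of one lies strictly between the indices of the other. Since $[\,\cdot\,]$ is multiplicative on distant sets,
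$$h_{\mathbf A\mathbf B}=h_{\mathbf A}*_{R(\mathbf A)\cap L(\mathbf B)}h_{\mathbf B}.\tag{3}$$
So $h_{\mathbf J}$ is a Schur composite of $\mathbf J$, and it is good by Lemma 1.

For distant $I$ and $I'$, the factorizations $(I,I')$ and $(I\cup I')$ have the same $h$, $R$, $L$ and union of terms. By (2) and (3), equivalence therefore changes neither $h_{\mathbf J}$ nor which components can be deleted. By (2), a deletion allowed in a consecutive subsequence is allowed in the whole sequence. Hence *factors of minimal factorizations are minimal.*

**Lemma 2.** *If $\mathbf J$ is minimal, then $R(h_{\mathbf J})=R(\mathbf J)$ and $L(h_{\mathbf J})=L(\mathbf J)$.*

*Proof.* We use the geometric representation of $W$ [BB, Ch. 4]. It has a basis $(\alpha_s)_{s\in S}$, the form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, and the action $s\beta=\beta-2(\beta,\alpha_s)\alpha_s$. Let $V^+$ be the cone spanned by the $\alpha_s$. Every root $y\alpha_s$ lies in $V^+$ or in $-V^+$.

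At $v=1$, the element $b_I$ becomes $E_I=\sum_{y\in W_I}y$. If $s\in I$, then $E_I\alpha_s=0$. If $s\notin I$, each root $y\alpha_s$ with $y\in W_I$ has $\alpha_s$-coefficient $1$. So $\beta=E_I\alpha_s$ lies in $V^+$ and has $s$ in its support. In particular, $E_I$ preserves $V^+$.

The support of $\beta$ also contains every component of $I$ adjacent to $s$. Otherwise some $t\in I$ would be outside the support but adjacent to it. Then $(\beta,\alpha_t)<0$, contradicting $t\beta=\beta$.

Put $E=E_{J_1}\cdots E_{J_r}$. We claim that $E\alpha_s\ne0$ for all $s\notin R(\mathbf J)$. We use induction on $r$, the case $r=0$ being clear. Note that $s\notin J_r$. Since all the $E_I$ preserve $V^+$, it suffices to find some $t\notin R(\mathbf J_{<r})$ in the support of $E_{J_r}\alpha_s$. If $s\in J_r^\perp$, take $t=s$. Otherwise $s$ is adjacent to a component $C$ of $J_r$, and minimality provides $t\in C\setminus R(\mathbf J_{<r})$. This proves the claim.

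If $s\in R(h_{\mathbf J})$, then $Es=E$, so $E\alpha_s=Es\alpha_s=-E\alpha_s$. Thus $E\alpha_s=0$, and $s\in R(\mathbf J)$ by the claim. ∎

**Lemma 3.**

(a) *If $\mathbf M$ is a contraction of $\mathbf J$, then $h_{\mathbf J}\in\Lambda h_{\mathbf M}$.*

(b) *Every Schur composite of $\mathbf J$ lies in $\Lambda h_{\mathbf M}$ for some minimal contraction $\mathbf M$ of $\mathbf J$.*

*Proof.* By (3) and the divisibility of the scalars $[\,\cdot\,]$,
$$K\subseteq R(\mathbf A)\cap L(\mathbf B)\quad\Longrightarrow\quad h_{\mathbf A}*_Kh_{\mathbf B}\in\Lambda h_{\mathbf A\mathbf B}.\tag{4}$$

(a) By symmetry, it suffices to treat the deletion of one component $C\subseteq R(\mathbf J_{<k})$ of $J_k$. Put $\mathbf A=\mathbf J_{<k}$ and $\mathbf B=(J_k\setminus C,J_{k+1},\dots,J_r)$. Then $\mathbf J$ is equivalent to $(\mathbf A,C)\mathbf B$. By (3) and (2), $h_{(\mathbf A,C)}=h_{\mathbf A}$ and $R(\mathbf A,C)\subseteq R(\mathbf A)$. So (3) gives $h_{\mathbf J}=h_{\mathbf A}*_Kh_{\mathbf B}$ with $K\subseteq R(\mathbf A)\cap L(\mathbf B)$. Now apply (4).

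(b) Use induction on $r$, the case $r=1$ being clear. Write the composite as $h*_Kh'$. By induction, $h$ and $h'$ are nonzero $\Lambda$-multiples of $h_{\mathbf A}$ and $h_{\mathbf B}$, where $\mathbf A$ and $\mathbf B$ are minimal contractions of the two parts of $\mathbf J$. Lemma 2 gives $K\subseteq R(\mathbf A)\cap L(\mathbf B)$, so $h*_Kh'\in\Lambda h_{\mathbf A\mathbf B}$ by (4). The factorization $\mathbf A\mathbf B$ is a contraction of $\mathbf J$. Contract it until it is minimal, and apply (a). ∎

## 5. Translating to defect polynomials

**Lemma 4.** *Write $w=w(\mathbf J)$, $P_x=P_x^{\mathbf J}$ and $m=\sum_k(\ell(w_{J_k})-\ell(w_{O_k}))$.*

(a) *We have $h_{\mathbf J}=v^{-m}\sum_xP_xT_x$. Moreover $P_x(0)=1$ for $x\le w$, and $P_x=0$ for all other $x$.*

(b) *$\mathbf J$ is tight if and only if $h_{\mathbf J}$ is a KL element. In that case $h_{\mathbf J}=b_w$ and $\mathbf J$ is admissible.*

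*Proof.* (a) Recall that $N(xs)=sN(x)s\mathbin{\triangle}\{s\}$ and $|N(x)\cap W_I|=\ell(x_I)$.

A move with $s\in J_{ik}$ replaces $x_{j-1}$ by $x_{j-1}s$ for $i<j\le k$, and fixes the other partial products. For these $j$ we have $s\in J_j^\perp\cup O_j$. So $W_{J_j}\setminus W_{O_j}$ omits $s$ and is stable under conjugation by $s$. Hence moves preserve $d(\sigma)$ and $x_r$.

Distinct overlaps with the same first index, or the same second index, are distant. So the moves generate an action of $\prod_{i<k}W_{J_{ik}}=\prod_kW_{O_k}$. An element $y_k\in W_{O_k}$ sends $x_{k-1}$ to $x_{k-1}y_k^{-1}$ and fixes $x_k,\dots,x_r$. Each class therefore has exactly one mask with $x_{k-1}\in W^{O_k}$ for all $k$, since this condition determines $y_r,y_{r-1},\dots$ in turn.

Put $I=J_r$, $O=O_r$ and $P'=P^{\mathbf J_{<r}}$. Counting these representatives gives
$$P_z=\sum_{x\in zW_I\cap W^O}q^{\ell(x_I)}P'_x.\tag{5}$$

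Now use induction on $r$, the case $r=0$ being clear. By (3), $h_{\mathbf J}=h_{\mathbf J_{<r}}*_Ob_I$. Factoring out $b_O$ as in Lemma 1 gives
$$h_{\mathbf J}=v^{-m}\sum_{x\in W^O}P'_xT_x\sum_{y\in W_I}T_y.$$
Since $T_x\sum_{y\in W_I}T_y=q^{\ell(x_I)}\sum_{z\in xW_I}T_z$, this equals $v^{-m}\sum_z P_zT_z$ by (5).

Let $u=w(\mathbf J_{<r})$. By (5) and induction, $P_z(0)=1$ if $z^I\le u$, and $P_z=0$ otherwise. Finally, $z^I\le u$ is equivalent to $z\le u^Iw_I=w$. This follows from the subword property and the fact that $x\mapsto x^I$ preserves the Bruhat order [BB, Ch. 2].

(b) The coefficients of $h_{\mathbf J}$ are $p_x=v^{\ell(x)-m}P_x(v^2)$. The top coefficient $p_w$ is self-dual and $P_w(0)=1$, so $m=\ell(w)+\deg P_w$. Tightness therefore says exactly that $p_x\in v^{-1}\mathbb Z[v^{-1}]$ for all $x\ne w$. This holds if $h_{\mathbf J}$ is a KL element, which by (a) can only be $b_w$.

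Conversely, let $\mathbf J$ be tight. If all $J_k$ are empty, there is nothing to prove. Otherwise pick $s\in R(\mathbf J)$. Then $p_{ws}=v^{\pm1}p_w$ has negative degree, so $\deg P_w=\deg_vp_w\le0$. Thus $P_w=p_w=1$, and $h_{\mathbf J}=b_w$. ∎

## 6. Proof of the theorem

Suppose a Schur composite of $\mathbf J$ equals $b_w$. By Lemma 3(b), $b_w=fh_{\mathbf M}$ for some $f\in\Lambda$ and some minimal contraction $\mathbf M$. The coefficient of $H_w$ shows that $f$ is a unit $\pm v^n$. Since $b_w$ is self-dual and $h_{\mathbf M}$ is good, $f=1$. By Lemma 3(a), $h_{\mathbf J}$ has the same support as $h_{\mathbf M}=b_w$. So $w=w(\mathbf J)$ by Lemma 4(a).

Let $\mathbf F$ be a factor of $\mathbf M$, with $\mathbf M$ equivalent to $\mathbf A\mathbf F\mathbf B$. By (3), $b_w$ is obtained from $h_{\mathbf A},h_{\mathbf F},h_{\mathbf B}$ by two Schur compositions. By Lemma 1, $h_{\mathbf F}$ is a KL element. By Lemma 4(b), $\mathbf F$ is tight and admissible, and $h_{\mathbf F}=b_{w(\mathbf F)}$.

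Each prefix $\mathbf F_{\le k}$ is also a factor of $\mathbf M$. So it is minimal, and the previous paragraph applies to it. Lemma 2 and (2) give
$$D_R(w(\mathbf F_{\le k}))=R(h_{\mathbf F_{\le k}})=R(\mathbf F_{\le k})=F_k\cup\bigl(R(\mathbf F_{<k})\cap F_k^\perp\bigr).$$
Hence every component of $F_k$ is a component of $D_R(w(\mathbf F_{\le k}))$. Together with the mirror image, this shows that $\mathbf F$ is bidescent.

Conversely, let $\mathbf M$ be a tight contraction of $\mathbf J$. By Lemma 4(b) and (3), $b_{w(\mathbf M)}=h_{\mathbf M}$ is a Schur composite of $\mathbf M$. By Lemma 3(a), $h_{\mathbf J}$ is a nonzero $\Lambda$-multiple of it, and hence so is $b_{J_1}\cdots b_{J_r}$. Comparing supports gives $w(\mathbf J)=w(\mathbf M)$. ∎

## 7. The Schur hypothesis is necessary

Agrawal and Sotirov ask whether a product of elements $b_I$ can have a quotient in $\mathcal H$ that lies outside the closure of the $b_I$ under Schur composition. A negative answer would have reduced Skandera's question to tightness. The answer is yes, even when the quotient is required to be a KL element.

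Take type $D_4$, with central node $c$ and leaves $s_1,s_2,s_3$. Put
$$I=\{s_1,c,s_2\},\qquad I'=\{s_2,c,s_3\},\qquad O=I\cap I'.$$
Write $X_K=v^{\ell(w_K)}b_K$ and $\pi_K=v^{\ell(w_K)}[K]$. Let $Y_K$ be the sum of the $T_x$ over the double coset $W_Ks_3W_K$. For $s_3\notin K$, the standard double coset decomposition gives
$$X_KT_{s_3}X_K=\pi_{K\cap\{s_3\}^\perp}Y_K.$$
Using $X_{I'}=X_O+Y_O$ and $\pi_I=(1+q)(1+q^2)\pi_O$, we get
$$\frac{b_Ib_{I'}b_I}{(v+v^{-1})[O]^2}=v^{-11}\bigl(Y_I+(1+q^2)X_I\bigr).$$
The longest element $w$ of $W_Is_3W_I$ has length $11$, and $\ell(w_I)=6$. So this self-dual element is $b_w$ by (Z), and the KL polynomial $P_{e,w}$ is $1+q^2$.

On the other hand, every defect polynomial other than $0$ and $1$ has a nonzero coefficient of $q$. (An obstruction of this kind is used in type $A$ in [PSSW].) If only $x=z^I$ contributes to (5), this follows by induction. If some $x\ne z^I$ contributes, let $t$ be a right descent of $x_I$. Then $t\notin O_r$ and $z^It\le x$, so $z^It$ also contributes, and it supplies a term $q$.

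By Lemma 4, $w$ has no tight factorization. By the theorem, $b_w$ lies outside the Schur closure. This example does not settle the corresponding question in type $A$.
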